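\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{dsfont}

\newcommand{\ttt}{{\boldsymbol t}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\C}{\mathbb C}
\newcommand{\One}{\mathds 1}
\newcommand{\Fl}{{\mathcal F}_\lambda}
\newcommand{\Il}{{\mathcal I}_\lambda}
\newcommand{\csm}{c^{SM}}
\newcommand{\ldt}{\text{l.d.t.}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[CSM classes of Schubert cells by localization]{Equivariant Chern-Schwartz-MacPherson classes of Schubert cells: interpolation from localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_I$ be a Schubert cell in a flag manifold $G/P$. Rim\'anyi and Varchenko proved that its torus equivariant Chern-Schwartz-MacPherson class is characterized by three interpolation conditions, and that in type $A$ it is given by a weight function. We give a short, self-contained proof of both statements. The interpolation conditions come from a single localization sum, and of the theory of Chern-Schwartz-MacPherson classes only the defining properties are used.
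\end{abstract}

\maketitle

\section{Introduction}

The equivariant Chern-Schwartz-MacPherson (CSM) class of a Schubert cell can be recognized from its restrictions to the torus fixed points. By a theorem of Rim\'anyi and Varchenko \cite{RV}, it is the only class $\kappa_I$ satisfying a divisibility, a normalization and a degree condition, modeled on the stable envelope axioms of Maulik and Okounkov \cite{MO}. On a partial flag manifold it is represented by a modified weight function of Tarasov and Varchenko \cite{TV}. In this note we give a simpler proof of these results.

In \cite{RV} divisibility is deduced from Ohmoto's transversal pull-back formula \cite{O2}, and the degree condition from a theorem of Weber \cite[Thm.~20]{W}. Uniqueness and the weight function formula are taken from \cite{MO,RTV}. Feh\'er and Rim\'anyi \cite{FR} adapt this scheme to representations. Other comparisons with stable envelopes go through characteristic cycles or Demazure-Lusztig recursions, see \cite{AM,AMSS,MNS}. The K-theoretic versions \cite{FRW,K} use normal crossing resolutions together with transversal slices or local product decompositions.

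Our proof uses none of these results or constructions. Its starting point is that if $\pi:Y\to G/P$ is a Borel equivariant map from a smooth variety, then at a torus fixed point $y$ the tangent weights of $Y$ include those of the Schubert cell through $\pi(y)$. So both the divisibility and the top degree part can be seen term by term in the localization formula for $\pi_*c(TY)$. Normalization is then a by-product of the uniqueness argument. The same argument, applied after clearing a denominator, gives the weight function formula; one need not know beforehand that the modified weight function defines a cohomology class.

Several ideas come from earlier work. Finding the top degree part by pushing forward from smooth varieties and taking Euler characteristics of fixed loci is Weber's method \cite{W}. Bott-Samelson varieties were applied to CSM classes in \cite{AM}. The closest predecessor of our divisibility argument is \cite[Section~5]{FRW}, where an equivariant resolution is combined with a slice. Lemma~\ref{lem:test} is a form of the uniqueness argument of \cite[Section~3.3]{MO}. Lemma~\ref{lem:weight} is a cohomological version of properties obtained in \cite{RTV} by means of filled tables, and we prove it with the same tables. What we add is the comparison of tangent weights and the two further uses of the uniqueness argument.

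The geometric lemmas are proved for every $G/P$, and the resulting general theorem is recorded in Section~\ref{sec:GP}.

\section{Weight functions}\label{sec:weight}

Let $\lambda=(\lambda_1,\ldots,\lambda_N)$ be non-negative integers with sum $n$, and put $\lambda^{(k)}=\lambda_1+\ldots+\lambda_k$. Let $\Il$ be the set of decompositions $I=(I_1,\ldots,I_N)$ of $\{1,\ldots,n\}$ into disjoint subsets with $|I_k|=\lambda_k$. Write
\[
I^{(k)}=I_1\cup\ldots\cup I_k=\{i^{(k)}_1<\ldots<i^{(k)}_{\lambda^{(k)}}\}.
\]
We use variables $\ttt=(t^{(k)}_a)$, where $1\le k\le N-1$ and $1\le a\le\lambda^{(k)}$, and $\zz=(z_1,\ldots,z_n)$. Set $t^{(N)}_b=z_b$ and
\[
\ell^{(k)}_I(a,b)=
\begin{cases}
1+t^{(k+1)}_b-t^{(k)}_a & \text{if } i^{(k+1)}_b<i^{(k)}_a,\\
1 & \text{if } i^{(k+1)}_b=i^{(k)}_a,\\
t^{(k+1)}_b-t^{(k)}_a & \text{if } i^{(k+1)}_b>i^{(k)}_a.
\end{cases}
\]
Let $\Sym_\lambda$ denote the sum over all permutations of $\ttt$ that preserve the upper indices.

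\begin{definition}
The weight function is
\[
W_I(\ttt,\zz)=\Sym_\lambda\prod_{k=1}^{N-1}\prod_{a=1}^{\lambda^{(k)}}
\left(\prod_{b=1}^{\lambda^{(k+1)}}\ell^{(k)}_I(a,b)
\prod_{b=a+1}^{\lambda^{(k)}}\frac{1+t^{(k)}_b-t^{(k)}_a}{t^{(k)}_b-t^{(k)}_a}\right).
\]
The modified weight function is $\tilde W_I=W_I/E$, where
\[
E(\ttt)=\prod_{k=1}^{N-1}\prod_{a,b=1}^{\lambda^{(k)}}(1+t^{(k)}_b-t^{(k)}_a)
\]
is the polynomial called $e_\lambda$ in \cite{RV}.
\end{definition}

The function $W_I$ is a polynomial, being the antisymmetrization of a polynomial divided by the corresponding product of Vandermonde determinants.

\section{Combinatorics of substitutions into weight functions}\label{sec:comb}

The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Since divisors of a non-zero homogeneous polynomial are homogeneous, we have the following fact.
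\begin{itemize}
\item[$(*)$] A polynomial with constant term $1$ is coprime to every non-zero homogeneous polynomial.
\end{itemize}

For $J\in\Il$, let $W_{I,J}$ and $E_J$ be obtained from $W_I$ and $E$ by substituting $\{z_u: u\in J^{(k)}\}$ for $\{t^{(k)}_a\}_a$, for every $k$. Put
\begin{equation}\label{eq:ce}
c_J=\prod_{p<q}\ \prod_{\substack{u\in J_p,\ v\in J_q\\ v<u}}(1+z_v-z_u),
\qquad
e_J=\prod_{p<q}\ \prod_{u\in J_p,\ v\in J_q}(z_v-z_u),
\end{equation}
and $d=\deg e_J=\sum_{k=1}^{N-1}\lambda^{(k)}\lambda_{k+1}$.

The terms of $W_{I,J}$ are indexed by {\em fillings}, that is, sequences of bijections $r_k:J^{(k)}\to I^{(k)}$, $k=1,\ldots,N$, with $r_N$ the identity. We picture $z_u$ in row $r_k(u)$ of column $k$ of a table; it is substituted for the variable $t^{(k)}_a$ with $i^{(k)}_a=r_k(u)$. The term of a filling is the product, over all {\em levels} $k=1,\ldots,N-1$ and all $u\in J^{(k)}$, of the factors
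\[
\begin{array}{lcl}
\text{type 1:} & 1+z_v-z_u & \text{for } v\in J^{(k+1)} \text{ with } r_{k+1}(v)<r_k(u),\\[4pt]
\text{type 2:} & z_v-z_u & \text{for } v\in J^{(k+1)} \text{ with } r_{k+1}(v)>r_k(u),\\[4pt]
\text{type 3:} & \dfrac{1+z_v-z_u}{z_v-z_u} & \text{for } v\in J^{(k)} \text{ with } r_k(v)>r_k(u).
\end{array}
\]
A type 2 factor with $v=u$ is zero. Hence we only consider fillings with
\begin{equation}\label{eq:mono}
r_{k+1}(u)\le r_k(u)\qquad\text{for all } k<N,\ u\in J^{(k)}.
\end{equation}

\begin{example}
For $I=(\{2,3\},\{1\})$ and $J=(\{1,2\},\{3\})$ there are two fillings, and
\[
W_{I,J}=E_J\,\frac{z_3-z_1}{z_2-z_1}+E_J\,\frac{(1+z_1-z_2)(z_3-z_2)}{z_1-z_2}=E_J\,(1+z_3-z_2).
\]
\end{example}

\begin{lemma}\label{lem:weight}
The polynomial $W_{I,J}$ is divisible by $E_Jc_J$, and
\[
\deg\,(W_{I,J}-\delta_{IJ}E_Je_J)<\deg E_J+d.
\]
\end{lemma}

\begin{proof}
Take distinct $u\in J_p$ and $v\in J_q$, and put $L=1+z_v-z_u$, $m=\max(p,q)$. The multiplicity of the prime $L$ in $E_Jc_J$ is $N-m+1$ if $p<q$ and $v<u$, and is $N-m$ otherwise. Fix a filling. Each column $k=m,\ldots,N-1$ provides a copy of $L$ in its term, as follows from \eqref{eq:mono}.
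\begin{itemize}
\item If $r_k(v)>r_k(u)$, then $L$ is the numerator of a type 3 factor of level $k$.
\item If $r_k(v)<r_k(u)$ and $p\ge q$, then $r_{k+1}(v)\le r_k(v)<r_k(u)$, so $L$ is a type 1 factor of level $k$.
\item If $r_k(v)<r_k(u)$ and $p<q$, then $u\in J^{(k-1)}$ and $r_k(v)<r_k(u)\le r_{k-1}(u)$, so $L$ is a type 1 factor of level $k-1$.
\end{itemize}
If $p<q$ and $v<u$, the last case also applies to $k=N$. As $p$ and $q$ are fixed, different columns provide different factors. Thus $E_Jc_J$ divides the numerator of every term. The denominators are homogeneous, so $E_Jc_J$ divides $W_{I,J}$ by $(*)$.

In each term the number of factors of types 1 and 2 is $\sum_{k=1}^{N-1}\lambda^{(k)}(\lambda^{(k+1)}-1)=\deg E_J+d$, and each type 3 factor is $1$ plus a function of negative degree. If some inequality in \eqref{eq:mono} is strict, there is a type 1 factor with $v=u$. It equals $1$, so the term has degree less than $\deg E_J+d$. Otherwise every $r_k$ is the identity. This filling occurs exactly when $I=J$, and its term agrees up to lower degree with
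\[
\prod_{k=1}^{N-1}\ \prod_{u\in J^{(k)}}\ \prod_{v\in J^{(k+1)}-\{u\}}(z_v-z_u).
\]
Here the factors with $v\in J^{(k)}$ form the top degree part of $E_J$, and those with $v\in J_{k+1}$ form $e_J$.
\end{proof}

\section{Flag manifolds, Schubert cells, equivariant cohomology}\label{sec:flag}

Let $G$ be a connected complex reductive group with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$. Let $X=G/P$ and $d=\dim X$. The Schubert cells $\Omega_J$ are the $B$-orbits in $X$. There are finitely many, and each contains exactly one $T$-fixed point $x_J$. Cohomology has complex coefficients, and we grade the polynomial ring $H_T^*(pt)$ so that weights have degree $1$. The abbreviation $\ldt$ stands for terms of degree less than $d$. Put
\[
c_J=c(T_{x_J}\Omega_J),\qquad \nu_J=e(N_{x_J}\Omega_J),\qquad e_J=e(T_{x_J}X),
\]
where $N_{x_J}\Omega_J=T_{x_J}X/T_{x_J}\Omega_J$, and $c=\prod(1+w_i)$, $e=\prod w_i$ for a representation with weights $w_i$. The tangent weights at an isolated fixed point of a smooth variety are non-zero. Hence
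\begin{equation}\label{eq:top}
c_J\nu_J=e_J+\ldt,\qquad e_J\ne0.
\end{equation}
We need two classical facts.
\begin{enumerate}
\item[(S1)] (Schubert basis, see \cite{AF}.) The classes $[\overline\Omega_K]$ form a basis of $H^*_T(X)$ over $H^*_T(pt)$. We have $[\overline\Omega_K]|_{x_K}=\nu_K$, and $[\overline\Omega_K]|_{x_J}=0$ if $x_J\notin\overline\Omega_K$.
\item[(S2)] (Bott-Samelson varieties, see \cite[Section~2.2]{BK}.) For every $K$ there is a smooth projective $B$-variety $Y_K$ with finitely many $T$-fixed points, and a $B$-equivariant map $\pi_K:Y_K\to X$ with image $\overline\Omega_K$ which is an isomorphism over $\Omega_K$.
\end{enumerate}
In (S2) one takes the Bott-Samelson variety of a reduced word for the shortest Weyl group element representing $x_K$. It embeds equivariantly in a power of $G/B$, so its fixed point set is finite.

For $G=GL_n(\C)$, with the diagonal torus and the upper triangular Borel subgroup, we obtain the partial flag manifolds
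\[
\Fl=\{0=F_0\subset F_1\subset\ldots\subset F_N=\C^n\ :\ \dim F_k=\lambda^{(k)}\}.
\]
The fixed points are indexed by $J\in\Il$: at $x_J$ the space $F_k$ is the coordinate subspace given by $J^{(k)}$. The tangent weights at $x_J$ are $z_v-z_u$ for $u\in J_p$, $v\in J_q$, $p<q$, and those with $v<u$ are the weights of $\Omega_J$. So $c_J$, $e_J$ and $d$ have the same meaning as in Section~\ref{sec:comb}.

We write $\Gamma$ in place of $\ttt$ when, for every $k$, the Chern roots of the tautological bundle $F_k$ are substituted for $\{t^{(k)}_a\}_a$. The polynomials $W_I$ and $E$ are symmetric in each of these groups of variables. They therefore give classes $W_I(\Gamma,\zz)$ and $E(\Gamma)$ in $H^*_T(\Fl)$, with restrictions $W_{I,J}$ and $E_J$ at $x_J$.

\section{Classes determined by interpolation}\label{sec:axiom}

The following is \cite[Thm.~5.1]{RV}, obtained there from \cite{MO,RTV}.

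\begin{theorem}\label{thm:axiom}
For each $I\in\Il$ there is exactly one class $\kappa_I\in H_T^*(\Fl)$ such that
\begin{enumerate}[(I)]
\item $c_J$ divides $\kappa_I|_{x_J}$ for all $J$;
\item $\kappa_I|_{x_I}=c_I\nu_I$;
\item $\deg\kappa_I|_{x_J}<d$ for all $J\ne I$.
\end{enumerate}
It is represented by $\tilde W_I(\Gamma,\zz)$, in the sense that $\kappa_I|_{x_J}=W_{I,J}/E_J$ for all $J$.
\end{theorem}

We prove uniqueness now. Existence and the formula are proved in Section~\ref{sec:coincide}.

\begin{lemma}\label{lem:test}
Let $\omega\in H^*_T(X)$ be non-zero. Suppose that each $\omega|_{x_J}$ is divisible by a polynomial $g_J$ with constant term $1$. Then, for some $J$, the restriction $\omega|_{x_J}$ is a non-zero multiple of $g_J\nu_J$.
\end{lemma}

\begin{proof}
Write $\omega=\sum_K a_K[\overline\Omega_K]$, and choose $\Omega_J$ of largest dimension with $a_J\neq0$. The boundary of a cell consists of cells of smaller dimension, so $x_J$ lies in no other $\overline\Omega_K$ with $a_K\ne0$. By (S1), $\omega|_{x_J}=a_J\nu_J\ne0$. By $(*)$, $g_J$ divides $a_J$.
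\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\omega$ be the difference of two classes satisfying (I)--(III). Every $\omega|_{x_J}$ is divisible by $c_J$ and has degree less than $d=\deg(c_J\nu_J)$. Lemma~\ref{lem:test} with $g_J=c_J$ forces $\omega=0$.
\end{proof}

\section{Chern-Schwartz-MacPherson classes at fixed points}\label{sec:csm}

Ohmoto's equivariant version \cite{O1} of MacPherson's transformation \cite{M}, followed by Poincar\'e duality, assigns a class $\csm(f)\in H_T^*(X)$ to each $T$-invariant constructible function $f:X\to\mathbb Z$. By definition $\csm(\Omega_I)=\csm(\One_{\Omega_I})$.

Let $Y$ be a smooth projective $T$-variety with finitely many fixed points, and let $\pi:Y\to X$ be equivariant. The function $\pi_*\One_Y$ has value $\chi(\pi^{-1}(x))$ at $x$, where $\chi$ is the topological Euler characteristic. We use the following facts.

\begin{enumerate}[(A)]
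\item (Defining properties, \cite[Thm.~1.1]{O1}.) The map $\csm$ is additive, and $\csm(\pi_*\One_Y)=\pi_*c(TY)$.
\item (Localization, \cite{AB}; see also \cite{AF}.) For $\eta\in H_T^*(Y)$,
\[
(\pi_*\eta)|_{x_J}=e_J\sum_{y\in\pi^{-1}(x_J)^T}\frac{\eta|_y}{e(T_yY)}.
\]
\item (Euler characteristic, \cite{BB}.) For a projective, possibly singular, $T$-variety $Z$ we have $\chi(Z)=\chi(Z^T)$. Hence the sum in (B) has $(\pi_*\One_Y)(x_J)$ terms.
\end{enumerate}

\begin{lemma}\label{lem:csm}
Let $f:X\to\mathbb Z$ be constant on Schubert cells. Then, for every $J$, the restriction $\csm(f)|_{x_J}$ is divisible by $c_J$, and
\[
\csm(f)|_{x_J}=f(x_J)\,e_J+\ldt
\]
\end{lemma}

\begin{proof}
By (S2), the function $(\pi_K)_*\One_{Y_K}$ is constant on cells, equals $1$ on $\Omega_K$, and vanishes outside $\overline\Omega_K$. By triangularity, $f$ is an integer combination of these functions. Both claims are linear in $f$, so we may assume $f=\pi_*\One_Y$ with $(Y,\pi)=(Y_K,\pi_K)$. Then (A) and (B) give
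\begin{equation}\label{eq:sum}
\csm(f)|_{x_J}=e_J\sum_{y\in\pi^{-1}(x_J)^T}\frac{c(T_yY)}{e(T_yY)}.
\end{equation}

Fix $y$ in this sum. The orbit map $B\to\Omega_J$, $b\mapsto bx_J=\pi(by)$, is a submersion and factors through $Y$. So the image of the $T$-equivariant differential $T_yY\to T_{x_J}X$ contains $T_{x_J}\Omega_J$. Thus $T_{x_J}\Omega_J$ is a subquotient of the representation $T_yY$, and $c_J$ divides $c(T_yY)$. The denominators in \eqref{eq:sum} are homogeneous, so the first claim follows from $(*)$.

Each summand in \eqref{eq:sum} has the form $\prod(1+1/w_i)$, which is $1$ plus a function of negative degree. By (C) there are $f(x_J)$ summands. This is the second claim.
\end{proof}

\section{CSM classes, $\kappa$ classes and weight functions coincide}\label{sec:coincide}

The next two statements complete the proof of Theorem~\ref{thm:axiom}, and give \cite[Thm.~7.1, Cor.~7.2]{RV}.

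\begin{theorem}\label{thm:main}
The class $\csm(\Omega_I)\in H_T^*(\Fl)$ satisfies {\rm(I)--(III)}. Hence $\kappa_I$ exists, and
\[
\csm(\Omega_I)=\kappa_I.
\]
\end{theorem}

\begin{proof}
Put $\omega=\csm(\Omega_I)$. Lemma~\ref{lem:csm} for $f=\One_{\Omega_I}$ gives (I), (III), and $\omega|_{x_I}=e_I+\ldt$ In particular $\omega\neq0$. By Lemma~\ref{lem:test}, some $\omega|_{x_J}$ is a non-zero multiple of $c_J\nu_J$. It has degree at least $d$, so $J=I$ by (III). By \eqref{eq:top}, $\omega|_{x_I}$ and its divisor $c_I\nu_I$ have the same top degree part, so they are equal. This is (II).
\end{proof}

\begin{corollary}
In $H_T^*(\Fl)$ we have $W_I(\Gamma,\zz)=E(\Gamma)\,\csm(\Omega_I)$. Consequently $W_{I,J}/E_J$ is a polynomial and equals $\csm(\Omega_I)|_{x_J}$ for every $J$.
\end{corollary}

\begin{proof}
Put $\omega=W_I(\Gamma,\zz)-E(\Gamma)\,\csm(\Omega_I)$. By Lemmas~\ref{lem:weight} and~\ref{lem:csm}, both $W_{I,J}$ and $E_J\,\csm(\Omega_I)|_{x_J}$ are divisible by $E_Jc_J$, and both equal $\delta_{IJ}E_Je_J$ up to terms of degree less than $\deg E_J+d$. So $\omega|_{x_J}$ is divisible by $E_Jc_J$ and has degree less than $\deg(E_Jc_J\nu_J)$. Lemma~\ref{lem:test} with $g_J=E_Jc_J$ forces $\omega=0$.
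\end{proof}

\section{Schubert cells in generalized flag manifolds}\label{sec:GP}

We return to an arbitrary $X=G/P$ as in Section~\ref{sec:flag}. For semisimple $G$ the following is \cite[Thm.~8.1]{RV}.

\begin{theorem}
The class $\csm(\Omega_I)$ is the only $\omega\in H_T^*(G/P)$ such that
\begin{enumerate}[(I)]
\item $c(T_{x_J}\Omega_J)$ divides $\omega|_{x_J}$ for all $J$;
\item $\omega|_{x_I}=c(T_{x_I}\Omega_I)\,e(N_{x_I}\Omega_I)$;
\item $\deg\omega|_{x_J}<\dim G/P$ for all $J\ne I$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of uniqueness in Section~\ref{sec:axiom} and the proof of Theorem~\ref{thm:main} use only \eqref{eq:top} and Lemmas~\ref{lem:test} and~\ref{lem:csm}. All three were established for $G/P$.
\end{proof}

\begin{remark}
The same uniqueness argument shows that the two properties in Lemma~\ref{lem:csm} characterize $\csm(f)$ for every $f$ constant on Schubert cells. This applies, for instance, to the CSM classes of the Schubert varieties $\overline\Omega_I$.
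\end{remark}

\end{document}
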